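\documentclass[11pt]{article}

\title{A short proof of pinning in a random medium\\ with obstacles of both signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}

\begin{document}

\maketitle

\begin{abstract}
Dondl, Jesenko and Scheutzow proved that a weakly driven interface is pinned by a planar Poisson field of small obstacles, even if some of the obstacles push it forward with arbitrary strength. We give a short, self-contained proof of their theorem on the existence of a positive stationary supersolution. We attach the same V-shaped profile to each blocking obstacle and discard the obstacle if its profile comes close to one of the other sign. The supersolution is a minimum of remaining profiles, which are selected by a path count. In particular, no curve has to be steered around the accelerating obstacles.

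\smallskip \noindent
{\bf 2020 Mathematics Subject Classification.} 35R60, 60K35, 74N20.

\smallskip \noindent
{\bf Key words and phrases.} Pinning, quenched Edwards-Wilkinson model, viscosity supersolutions, Lipschitz percolation
\end{abstract}

\section{Introduction}

The subject of this note is the quenched Edwards-Wilkinson equation in one space dimension,
\begin{equation} \label{eq:evolution}
\partial_t u(t,x) = \partial_{xx} u(t,x) - f(x,u(t,x)) + F, \qquad u(0,\cdot)=0 .
\end{equation}
It describes a curve that is driven upwards by a constant force $F$ through a random field of obstacles. An obstacle holds the curve back where $f>0$ and accelerates it where $f<0$. One proves \emph{pinning} by exhibiting a function $v\ge0$ with
\begin{equation} \label{eq:super}
v''(x) - f(x,v(x)) + F \le 0 \quad \mbox{on } \R,
\end{equation}
which then serves as a barrier for $u$ in the comparison principle.

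For periodic media, pinning was established by Dirr and Yip \cite{DY}. Poisson obstacles with $f\ge0$ were treated by Dirr, Dondl and Scheutzow \cite{DDS} by means of Lipschitz percolation \cite{DDGHS,GH}; see \cite{DJS2} for a later development of this method. Dondl, Jesenko and Scheutzow \cite{DJS} admitted obstacles of both signs, and thereby media with zero mean. Their main theorem states that, if $F>0$ and the size of the obstacles are small enough, then almost surely there is a positive supersolution whose graph misses every negative obstacle. We reprove it in full as Theorem~\ref{theo:main}.

The only earlier proof that we know of is the one in \cite{DJS}. It joins each pair of consecutive positive obstacles by a one-parameter family of parabolas, and shows that the negative obstacles cannot block the whole family. This requires conditions on the slopes and vertices of the parabolas, an empty buffer zone around each positive obstacle, a bound on the number of negative obstacles nearby, and an estimate of the part of the family that each of them blocks.

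None of these steps is needed if one fixes the curve first. We place a translate of one deterministic profile at each positive obstacle. A thin tube around the profile has small area, so it is unlikely to contain a negative center. A minimum of profiles is a supersolution, and its graph lies in the union of their graphs. Hence it avoids the negative obstacles whenever the individual profiles do, and the negative obstacles enter the proof only through the area of the tube.

Two ingredients are borrowed. Taking the minimum of translates of a local supersolution over a percolating family of boxes is an idea from \cite{DDS}. There the translates are placed at a common height and then deformed by a gluing function. We translate them vertically as well and never deform them, which is what allows the test against negative obstacles to be made in advance. The path count in Proposition~\ref{prop:percolation} is that of \cite{DDGHS,GH} in the direct form used in \cite{DST,DSW}, and dependence is handled, as in \cite{DJS}, by passing to an independent subfamily. We include its proof, so no percolation theorem is assumed.

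The paper \cite{DJS} also contains a result for a lattice model, whose proof is already short. For completeness we give it in Section~\ref{sec:discrete}, with only a minor shortcut. The new argument is in Section~\ref{sec:continuum}, which can be read independently.

\section{Discrete model on $\Z^2$} \label{sec:discrete}

Let $f(i,j)$, $(i,j)\in\Z^2$, and $Z_0,Z_1,\dots$ be i.i.d.\ with values in $\Z\cup\{-\infty\}$, and write $\Delta_1v(i)=v(i+1)+v(i-1)-2v(i)$. The construction below is the greedy one of \cite{DJS}. The shortcut is the bound \eqref{eq:slope}, which saves a second limit theorem.

\begin{theo}[\cite{DJS}]
If $F\in\Z$ and $\E\sup_{m\ge0}(Z_m-m)>F$, then almost surely there is $v\colon\Z\to\N_0$ with $\Delta_1v(i)\le f(i,v(i))-F$ for all $i$.
\end{theo}

\begin{proof}
Subtracting $F$ from $f$, we assume $F=0$. Choose $c\in\N$ with $\P(Z_0\ge-2c)>0$. The first index $\tau$ with $Z_\tau\ge-2c$ is integrable, and $\sup_m((Z_m\wedge C)-m)\ge-2c-\tau$ for all $C\in\N$. By monotone convergence we may therefore truncate and assume $f\le C$.

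Given $N\in\N$, let $v(0)$ be the least $j\ge N$ with $f(0,j)\ge-2c$, and let $D_0=-c$. For $n\ge1$, let $v(n)$ be the largest maximizer of $j+f(n,j)$ over $j\le v(n-1)+D_{n-1}$, and put $D_n=v(n)-v(n-1)+f(n,v(n))$. Define $v(-n)$ symmetrically. The constraint $v(n+1)\le v(n)+D_n$ is the required inequality at $n\ge1$, likewise at $-n$, and $\Delta_1v(0)\le-2c\le f(0,v(0))$.

Each column is independent of the preceding ones, so the increments $D_n-D_{n-1}$ are independent copies of $\sup_m(Z_m-m)$. By the law of large numbers,
\begin{equation} \label{eq:slope}
v(n)-v(n-1)\ge D_n-C\to\infty \quad\mbox{a.s.}
\end{equation}
The same holds on the left, so $\inf v>-\infty$ a.s. As the law of $v-N$ does not depend on $N$, we get $\P(v\ge0)\to1$ as $N\to\infty$.
\end{proof}

\section{Continuum model} \label{sec:continuum}

\subsection{Setting}

The centers of the \emph{positive} and \emph{negative} obstacles form independent Poisson point processes $\Pi^+$ and $\Pi^-$ on $\R^2$ with intensities $\lambda^\pm>0$. Fix $k\in(0,1]$, $\alpha>\sqrt2$, and a non-negative $\varphi\in C_c^\infty(\R^2)$ that is at least $1$ on $[-1,1]^2$ and vanishes outside $B_\alpha(0)$. For $\rho>0$, the force of the positive obstacles is
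\[
f_\rho(x,y)=\frac{2k}{\rho}\sum_{(a,b)\in\Pi^+}\varphi\Big(\frac{x-a}{\rho},\frac{y-b}{\rho}\Big).
\]
We only use that $f_\rho\ge0$ everywhere, and that $f_\rho\ge 2k/\rho$ on the \emph{core} $p+[-\rho,\rho]^2$ of each $p\in\Pi^+$. The negative obstacles are the closed discs of radius $\alpha\rho$ around the points of $\Pi^-$. They will be avoided altogether.

Recall (see \cite{CIL}) that a continuous function $v$ satisfies \eqref{eq:super} in the viscosity sense if $\zeta''(x)-f(x,v(x))+F\le0$ whenever $\zeta\in C^2$ and $v-\zeta$ has a local minimum at $x$.

The construction has two free scales, a length $L>0$ and a thickness $\delta\in(0,h]$, where
\[
h:=\frac{kL}{6},\qquad F^*:=\frac{k}{3L},\qquad \rho^*:=\frac{\delta}{3\alpha}.
\]
Note that $\rho^*\le\alpha\rho^*\le h\le L$.

\subsection{Localization}

Our profile, and the tube around it, are
\[
w(x):=k|x|-\frac{F^*}{2}x^2=k|x|\Big(1-\frac{|x|}{6L}\Big),\qquad
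T:=\big\{(x,y): |x|\le4L,\ |y-w(x)|\le\delta\big\}.
\]
On $[-4L,4L]$, the function $w$ is $1$-Lipschitz and $0\le w\le9h$. Moreover,
\begin{equation} \label{eq:rise}
w(x)\ge \frac{kL}{2}=3h \quad\mbox{for } L\le|x|\le3L .
\end{equation}
Call $p\in\Pi^+$ \emph{free} if $p+T$ contains no point of $\Pi^-$. Call a site $(i,j)\in\Z^2$ \emph{open} if the box
\[
Q_{i,j}:=[2iL,(2i+1)L]\times[jh,(j+1)h]
\]
contains a free point, and \emph{closed} otherwise.

\begin{lemma} \label{lem:sites}
Each site is closed with probability at most $e^{-\lambda^+kL^2/6}+16\lambda^-L\delta$. The lattice $\Z^2$ splits into $65$ classes such that the states of the sites within each class are independent.
\end{lemma}

\begin{proof}
The box $Q_{i,j}$ misses $\Pi^+$ with probability $e^{-\lambda^+Lh}$. Otherwise, let $p$ be the leftmost point of $\Pi^+$ in it. Conditionally on $\Pi^+$, the expected number of points of $\Pi^-$ in $p+T$ is $\lambda^-|T|=16\lambda^-L\delta$. This gives the first claim.

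Since $T\subset[-4L,4L]\times[-h,10h]$, the state of $(i,j)$ is determined by the points of $\Pi^\pm$ in the rectangle $(2iL,jh)+[-4L,5L]\times[-h,11h]$. These rectangles are pairwise disjoint if $i$ is fixed modulo $5$ and $j$ is fixed modulo $13$.
\end{proof}

\subsection{Inside a core}

We round off the corner of $w$ by setting
\[
w_\rho(x):=w(x)+\frac{k}{3\rho^2}\,(\rho-|x|)_+^3,
\qquad\mbox{so that}\qquad 0\le w_\rho(x)-w(x)\le(\rho-|x|)_+ .
\]

\begin{lemma} \label{lem:local}
Let $0<\rho\le\rho^*$, let $(a,b)\in\Pi^+$ be free, and put $W(x):=b+w_\rho(x-a)$. Then $W\in C^2$, and for $|x-a|\le3L$ we have
\[
W''(x)-f_\rho(x,W(x))+F^*\le0
\qquad\mbox{and}\qquad
|(x,W(x))-z|>\alpha\rho \quad\mbox{for all } z\in\Pi^- .
\]
\end{lemma}

\begin{proof}
Translate so that $(a,b)=(0,0)$. Both one-sided derivatives of $w_\rho$ vanish at $0$, and we find that $w_\rho\in C^2$ with
\[
w_\rho''(x)+F^*=\frac{2k}{\rho^2}\,(\rho-|x|)_+ .
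\]
For $|x|>\rho$ the right-hand side is zero. For $|x|\le\rho$ it is at most $2k/\rho$, and $(x,w_\rho(x))$ lies in the core because $0\le w_\rho(x)\le|x|+(\rho-|x|)=\rho$. This proves the first inequality.

If $|x|\le 3L$ and $z=(z_1,z_2)$ is within distance $\alpha\rho$ of $(x,w_\rho(x))$, then $|z_1|\le4L$ and
\[
|z_2-w(z_1)|\le|z_2-w_\rho(x)|+|w_\rho(x)-w(x)|+|w(x)-w(z_1)|\le\alpha\rho+\rho+\alpha\rho\le\delta .
\]
Thus $z\in T$, and so $z\notin\Pi^-$.
\end{proof}

\subsection{Percolation}

\begin{prop} \label{prop:percolation}
Let each site of $\Z^2$ be closed with probability at most $16^{-K}$ and open otherwise. Suppose that $\Z^2$ splits into $K$ classes, within each of which the states are independent. Then almost surely there is $J\colon\Z\to\{1,2,\dots\}$ such that $(i,J(i))$ is open and $|J(i+1)-J(i)|\le1$ for all $i$.
\end{prop}

\begin{proof}
Among $m$ distinct sites, at least $m/K$ belong to one class. Hence all $m$ are closed with probability at most $16^{-m}$.

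Consider finite paths that start in $\Z\times\{0\}$ and use the steps $(0,1)$, $(1,-1)$ and $(-1,-1)$. A path is \emph{admissible} if each step $(0,1)$ ends in a closed site. Let $H(i)$ be the supremum of those $j$ for which an admissible path ends in $(i,j)$. Paths of length zero are allowed, so $H(i)\ge0$. Erasing loops preserves admissibility, so $H(i)$ is determined by the self-avoiding paths.

At most $(n+1)3^n$ paths of $n$ steps end in column $i$ at a non-negative height, as one sees by reading them backwards. Each of them makes at least $n/2$ steps upwards. If it is self-avoiding, it is therefore admissible with probability at most $4^{-n}$. Since $\sum_n(n+1)(3/4)^n<\infty$, almost surely $H(i)<\infty$ for all $i$.

Now take an admissible path ending in $(i,H(i))$. It cannot be continued upwards, so $(i,H(i)+1)$ is open. It can be continued diagonally, so $H(i\pm1)\ge H(i)-1$. Thus $J:=H+1$ has the required properties.
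\end{proof}

\subsection{Putting it together}

We can now prove the main theorem of \cite{DJS}, simultaneously for all small $\rho$.

\begin{theo} \label{theo:main}
There are $F^*>0$ and $\rho^*>0$, depending only on $k$, $\alpha$ and $\lambda^\pm$, such that the following holds almost surely. For every $\rho\in(0,\rho^*]$ there is a continuous function $v\colon\R\to(0,\infty)$ that satisfies
\[
v''(x)-f_\rho(x,v(x))+F\le0
\]
in the viscosity sense for all $F\le F^*$, and $|(x,v(x))-z|>\alpha\rho$ for all $x\in\R$ and $z\in\Pi^-$.
\end{theo}

\begin{proof}
Choose first $L$ large and then $\delta\in(0,h]$ small, so that
\begin{equation} \label{eq:choice}
e^{-\lambda^+kL^2/6}+16\lambda^-L\delta\le16^{-65}.
\end{equation}
By Lemma~\ref{lem:sites} and Proposition~\ref{prop:percolation}, almost surely each box $Q_{i,J(i)}$ contains a free point. Let $(x_i,y_i)$ be the leftmost one. Then
\[
L\le x_{i+1}-x_i\le3L,\qquad |y_{i+1}-y_i|\le2h,\qquad y_i\ge h .
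\]
Given $\rho\le\rho^*$, put $W_i(x):=y_i+w_\rho(x-x_i)$ and
\[
v:=\min\{W_i,W_{i+1}\}\quad\mbox{on }[x_i,x_{i+1}] .
\]
By \eqref{eq:rise},
\[
W_{i\pm1}(x_i)\ge y_{i\pm1}+3h\ge y_i+h\ge y_i+\rho\ge W_i(x_i),
\]
so both definitions of $v(x_i)$ give $W_i(x_i)$. Hence $v$ is well defined and continuous, and $v\ge h>0$.

For every $x\in\R$ there is thus an index $i$ such that $|x-x_i|\le3L$, $v(x)=W_i(x)$, and $v\le W_i$ in a neighborhood of $x$. By Lemma~\ref{lem:local}, the point $(x,v(x))$ has distance greater than $\alpha\rho$ from each point of $\Pi^-$. If $\zeta\in C^2$ and $v-\zeta$ has a local minimum at $x$, then so does $W_i-\zeta$, and the same lemma yields
\[
\zeta''(x)\le W_i''(x)\le f_\rho(x,v(x))-F^*\le f_\rho(x,v(x))-F . \qedhere
\]
\end{proof}

\begin{remark}
The function $v$ depends measurably on $\Pi^\pm$, since all choices were explicit. Condition \eqref{eq:choice} holds for $L=33/\sqrt{k\lambda^+}$ and $\delta=\min\{h,\,16^{-65}/(32\lambda^-L)\}$. This gives $F^*=k^{3/2}\sqrt{\lambda^+}/99$, which is of the same order as the force obtained in \cite{DJS}. We have made no attempt to obtain a good numerical value for $\rho^*$.
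\end{remark}

\begin{remark}
The theorem applies to media with random strengths as in \cite{DJS}. Let the centers $(a_j,b_j)$ form a homogeneous Poisson process, and let
\[
f(x,y)=\frac{2}{\rho}\sum_j f_j\,\varphi\Big(\frac{x-a_j}{\rho},\frac{y-b_j}{\rho}\Big)
\]
with i.i.d.\ strengths $f_j\in[-\infty,\infty)$, independent of the centers, such that $\P(f_1\ge k)>0$. The centers with $f_j\ge k$ and those with $f_j<0$ form independent Poisson processes $\Pi^+$ and $\Pi^-$. (If $\Pi^-$ is empty, the proof works with $\delta=h$.) Along the graph of $v$ we have $f\ge f_\rho$, so $v$ satisfies \eqref{eq:super}. No condition on the mean of $f_1$ is involved.
\end{remark}

\begin{thebibliography}{9}

\bibitem{CIL}
M.~G. Crandall, H.~Ishii, and P.-L. Lions.
\newblock User's guide to viscosity solutions of second order partial differential equations.
\newblock {\em Bull. Amer. Math. Soc. (N.S.)}, 27(1):1--67, 1992.

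\bibitem{DDGHS}
N.~Dirr, P.~W. Dondl, G.~R. Grimmett, A.~E. Holroyd, and M.~Scheutzow.
\newblock Lipschitz percolation.
\newblock {\em Electron. Commun. Probab.}, 15:14--21, 2010.

\bibitem{DDS}
N.~Dirr, P.~W. Dondl, and M.~Scheutzow.
\newblock Pinning of interfaces in random media.
\newblock {\em Interfaces Free Bound.}, 13(3):411--421, 2011.

\bibitem{DY}
N.~Dirr and N.~K. Yip.
\newblock Pinning and de-pinning phenomena in front propagation in heterogeneous media.
\newblock {\em Interfaces Free Bound.}, 8(1):79--109, 2006.

\bibitem{DJS2}
P.~Dondl, M.~Jesenko, and M.~Scheutzow.
\newblock Infinite pinning.
\newblock arXiv:2007.07605, 2020.

\bibitem{DJS}
P.~Dondl, M.~Jesenko, and M.~Scheutzow.
\newblock Pinning of interfaces in a random medium with zero mean.
\newblock {\em Interfaces Free Bound.}, 23(3):305--321, 2021. arXiv:2002.00800.

\bibitem{DST}
P.~W. Dondl, M.~Scheutzow, and S.~Throm.
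\newblock Pinning of interfaces in a random elastic medium and logarithmic lattice embeddings in percolation.
\newblock {\em Proc. Roy. Soc. Edinburgh Sect. A}, 145(3):481--512, 2015.

\bibitem{DSW}
A.~Drewitz, M.~Scheutzow, and M.~Wilke-Berenguer.
\newblock Asymptotics for {L}ipschitz percolation above tilted planes.
\newblock {\em Electron. J. Probab.}, 20:Paper No.~117, 2015.

\bibitem{GH}
G.~R. Grimmett and A.~E. Holroyd.
\newblock Geometry of {L}ipschitz percolation.
\newblock {\em Ann. Inst. Henri Poincar\'e Probab. Stat.}, 48(2):309--326, 2012.

\end{thebibliography}

\end{document}
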